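\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\K{\mathcal K}
\newcommand\HH{\mathcal H}
\newcommand\PP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\Ga{\Gamma}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\ind{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On quantitative $K$-homology and finite test sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove a conjecture of Guo, Wang and Yu, according to which the quantitative $K$-homology of a uniform Roe algebra can be computed from finite test sets. The comparison map has a non-trivial kernel for a connected subgraph of $\Z^4$. For a right-angled Artin group, we prove that it is an isomorphism if and only if the group is abelian. In the non-abelian case, its source and its target have different cardinalities.
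\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Classes in the $K$-homology of a $C^*$-algebra can be described by projections and unitaries which are compact perturbations of scalar matrices and which almost commute with the algebra. To quantify this, one fixes a test set of operators and a bound on the commutators with its elements. Two kinds of test sets are in use.
\begin{itemize}
\item Finite test sets lead to the controlled $KK$-theory of Willett and Yu, which was designed for the study of the universal coefficient theorem \cite{wy1,wy2}.
\item For the uniform Roe algebra of a metric space $X$, one can test against all contractions of a given propagation. This leads to the quantitative $K$-homology $QK^*(X)$ of Guo, Wang and Yu \cite{gwy}.
\end{itemize}

For chain geodesic spaces, $QK^*(X)$ was identified in \cite{gwy} with a limit of the Lipschitz $K$-theory groups that occur in scalar curvature estimates \cite{wxy}. The same paper pairs it with the quantitative $K$-theory of \cite{y,oy} and constructs a canonical homomorphism
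$$\Xi:QK^*(X)\longrightarrow FK^*(X),$$
where we write $FK^*(X)$ for the inverse limit of the groups defined by finite test sets. It is conjectured there that $\Xi$ is an isomorphism \cite[Conjecture 5.6]{gwy}. To our knowledge, neither injectivity nor surjectivity had been decided.

Our purpose is to show that both fail.
\begin{itemize}
\item There is a connected subgraph of $\Z^4$ for which the kernel of $\Xi$ contains an element of infinite order (theorem \ref{thm-kernel}).
\item For every non-abelian right-angled Artin group, for instance $F_2$ or $F_2\times\Z$, the group $FK^*$ has strictly larger cardinality than $QK^*$ (theorem \ref{thm-cokernel}).
\item The conjecture does hold for $\Z^d$ (theorem \ref{thm-abelian}), so that it is decided for all right-angled Artin groups.
\end{itemize}
All these spaces are connected graphs of bounded degree with their path metrics. In particular they are chain geodesic and have bounded geometry.

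The two counterexamples have a common cause. Up to a small error, a finite set of operators of finite propagation has only finitely many local patterns of a given size. It therefore distinguishes only finitely many cycles supported on sets of that size. As a result, a class that is a multiple of such cycles by arbitrarily divisible integers is killed by $\Xi$, while the translates of a class have a limit along every ultrafilter. The second phenomenon is akin to the existence of limit operators \cite{sw}.

Section \ref{sec-qk} recalls the two theories and proves this finiteness property. Section \ref{sec-kernel} contains the counterexample to injectivity. In section \ref{sec-index} we relate $FK^*$ to Kasparov theory and define an index homomorphism. Right-angled Artin groups are treated in section \ref{sec-raag}, and section \ref{sec-comments} records what remains open.

\section{Quantitative $K$-homology}\label{sec-qk}

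This section collects the definitions of \cite{gwy} and the elementary facts we need. The following notation is in force throughout.
\begin{itemize}
\item $X$ is the vertex set of an infinite connected graph of bounded degree, with the path metric, and $\K=\K(\ell^2(X))$.
\item $E_r$ is the set of contractions $a$ on $\ell^2(X)$ such that $a_{xy}=0$ when $d(x,y)>r$. The uniform Roe algebra $C^*_u(X)$ is the closed span of the sets $E_r$.
\item $\chi_S$ is the projection onto $\ell^2(S)$, for $S\subset X$.
\item $\sigma(b)$ is the scalar part of a matrix $b$ over a unitization $J^+$.
\item For a subset $F$ of the unit ball of $C^*_u(X)$, acting diagonally on matrices, we put $|b|_F=\sup\{\|[b,a]\|:a\in F\cup F^*\}$. This seminorm satisfies the Leibniz inequality.
\end{itemize}

\subsection{Test sets}

\begin{definition}[\cite{gwy}]
Let $F$ be a subset of the unit ball of $C^*_u(X)$ and let $\eps>0$.
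\begin{enumerate}
\item An even $(F,\eps)$-cycle is a pair $(p,q)$ of projections in some $M_n(\K^+)$ such that $\sigma(p)$ and $\sigma(q)$ have the same rank and $\|[p,a]\|,\|[q,a]\|<\eps$ for all $a\in F$. The group $K^0_\eps(F)$ is the set of even cycles modulo homotopy and the relation $(p,q)\sim(p\oplus p',q\oplus p')$.
\item An odd $(F,\eps)$-cycle is a unitary $u$ in some $M_n(\K^+)$ such that $\|[u,a]\|<\eps$ for all $a\in F$. The group $K^1_\eps(F)$ is the set of odd cycles modulo homotopy through $(F,2\eps)$-cycles and the relation $u\sim u\oplus1$.
\end{enumerate}
Both are abelian groups under block sum. Degrees are read modulo $2$.
\end{definition}

Write $(F,\eps)\leq(G,\delta)$ if $\delta\leq\eps$ and every element of $F$ is within $(\eps-\delta)/2$ of an element of $G$. A $(G,\delta)$-cycle is then an $(F,\eps)$-cycle, and we obtain inverse systems. Set
$$QK^*(X)=\varprojlim_{r,\eps}K^*_\eps(E_r),\qquad FK^*(X)=\varprojlim_{F\text{ finite},\ \eps}K^*_\eps(F).$$
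Every pair $(F,\eps)$ with $F$ finite is dominated by a pair $(G,\delta)$ with $G$ a finite subset of some $E_r$, and hence by $(E_r,\delta)$. The resulting maps $K^*_\delta(E_r)\to K^*_\eps(F)$ define $\Xi$. For a $C^*$-subalgebra $A$ of $C_u^*(X)$, we write $FK^*(A)$ for the limit over the finite subsets of the unit ball of $A$.

\begin{remark}\label{rem-basic}\
\begin{enumerate}
\item Two projections, or two unitaries, at a small distance $\eta$ are joined by a path of projections, or unitaries, of diameter $O(\eta)$. It is obtained by applying functional calculus to the segment between them. Along this path $|\cdot|_F$ varies by $O(\eta)$.
\item The group $QK^*(X)$ has cardinality at most $\mathfrak c=2^{\aleph_0}$. Indeed, there are only $\mathfrak c$ cycles, and the inverse system has a countable cofinal subset.
\end{enumerate}
\end{remark}

\subsection{Slowly varying functions}

A \emph{diagonal cycle} is a function $f:X\to M_n(\C)$ which is equal to a constant $e$ outside a finite set and whose values are projections (even case) or unitaries (odd case, where we require $e=1$). Its support is the set where $f\neq e$. We view $f$ as a multiplication operator. Its class $[f]$ is that of $(f,e)$ in the even case and that of $f$ in the odd case. The next lemma is the link with Lipschitz functions that is used in \cite{gwy}.

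\begin{lemma}\label{lem-lip}\
\begin{enumerate}
\item For every $r$ there is a constant $c_r$ such that $|f|_{E_r}\leq c_r\Lip(f)$ for all bounded functions $f:X\to M_n(\C)$.
\item If $b\in M_n(\K^+)$ and $|b|_{E_1}\leq\delta$, then the function $x\mapsto b_{xx}$ is $\delta$-Lipschitz and is within $\delta$ of $b$ as an operator.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in E_r$, the entries $a_{xy}(f(x)-f(y))$ of $[f,a]$ have norm at most $r\Lip(f)$. The number of non-zero entries in a row or a column is bounded in terms of $r$, so the Schur test gives the first point.

The diagonal of $b$ is the average of $ubu^*$ over the diagonal unitaries $u$, which lie in $E_1$. It is therefore within $\delta$ of $b$. If $x$ and $y$ are adjacent and $a$ is the matrix unit at $(x,y)$, then the $(x,y)$ entry of $[b,a]$ is $b_{xx}-b_{yy}$.
\end{proof}

For each $d\geq1$ fix a Bott cycle $\beta:\R^d\to M_n(\C)$. By this we mean a Lipschitz function, with values in the projections if $d$ is even and in the unitaries if $d$ is odd, which equals a constant $e$ for $|\xi|\geq1$ and represents a generator $[\beta]$ of $K_d(C_0(\R^d))$. We take $e=1$ when $d$ is odd.

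Let $\phi:X\to\R^d$ be a proper Lipschitz map. The diagonal cycles $\beta(\phi/t)$, $t\geq1$, depend continuously on $t$ and have Lipschitz constant $O(1/t)$. By lemma \ref{lem-lip}, their class in $K^d_\eps(E_r)$ is defined and constant for large $t$. We thus obtain an element
$$\beta_\phi\in QK^d(X).$$

\begin{lemma}\label{lem-cubes}
Let $Q\subset\R^d$ be an unbounded connected union of closed $d$-dimensional unit cubes of the standard grid, and let $X$ be the graph formed by their vertices and edges. There is a homomorphism $\rho:QK^*(X)\to K_*(C_0(Q))$ with the following properties.
\begin{enumerate}
\item If $\pi:\R^d\to\R^{k}$ is linear and proper on $Q$, then $\rho(\beta_{\pi|X})=\pi^*[\beta]$.
\item If $Q=\R^d$, then $\rho$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\in M_n(\K^+)$ be a projection or a unitary with $|b|_{E_1}\leq\delta\leq\frac1{10(d+1)}$. Extend its diagonal multilinearly over each cube. By lemma \ref{lem-lip}, the values of the extension have spectrum within $(d+1)\delta$ of $\{0,1\}$, respectively singular values within $(d+1)\delta$ of $1$. Functional calculus then gives a projection or a unitary $\tilde b\in M_n(C_0(Q)^+)$. The map $b\mapsto\tilde b$ is continuous and respects block sums, so it defines $\rho$. For $b=\beta(\pi/t)|_X$ and $t$ large, $\tilde b$ is uniformly close to $\beta(\pi/t)|_Q$. This proves the first point.

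Assume that $Q=\R^d$. Then $\rho$ is onto by the first point. Injectivity follows from the usual dilation argument (compare \cite{hr}). Let $\rho(x)=0$, fix $r\geq1$, and represent $x$ in $K^*_\delta(E_r)$ by a cycle $b$, with $\delta$ small. In the even case we apply each operation to both members of the pair. The function $\tilde b$ is $O(\delta)$-Lipschitz, and $\tilde b|_X$ is within $O(\delta)$ of $b$. Hence $\tilde b|_X$ represents $x$ in $K^*_{C\delta}(E_r)$, where $C$ depends only on $d$ and $r$. The same is true of $\tilde b(\cdot/t)|_X$ for every $t\geq1$.

After adding scalar blocks, $\tilde b$ is homotopic over $C_0(\R^d)^+$ to $1$ in the odd case, and to a pair of equal projections in the even case. We may assume that the functions along the homotopy have a common Lipschitz constant: subdivide it, approximate the nodes by Lipschitz functions, interpolate linearly and apply functional calculus. Dilating this homotopy by a large factor $t$ shows that $x$ vanishes in $K^*_{C\delta}(E_r)$. Since $\delta$ and $r$ are arbitrary, $x=0$.
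\end{proof}

\subsection{A finiteness property}

\begin{proposition}\label{prop-finite}
Let $F$ be a finite subset of $E_r$ and let $\eps>0$. Let $f_k:X\to M_n(\C)$, $k\in\N$, be diagonal cycles with the same parity and the same value $e$ at infinity. Assume that $|f_k|_F\leq\eps/2$ and that the supports of the $f_k$ have bounded cardinality. Then the classes $[f_k]$ take only finitely many values in $K^*_\eps(F)$.
\end{proposition}
\begin{proof}
Otherwise we may assume that the classes are pairwise distinct. Let $S_k$ be the support of $f_k$ and let $T_k$ be its $r$-neighbourhood. Put $g_k=f_k-e$, and $a_k=\chi_{T_k}a\chi_{T_k}$ for $a\in F$. The sets $T_k$ have bounded cardinality. After passing to a subsequence, we can identify them all with one finite set in such a way that the subsets $S_k$ agree and the matrices $g_k$ and $a_k$, $a\in F$, converge. Given $\eta>0$, we thus find $k\neq l$ and a unitary $V:\ell^2(T_k)\to\ell^2(T_l)$ such that
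$$V\chi_{S_k}V^*=\chi_{S_l},\qquad\|Vg_kV^*-g_l\|\leq\eta,\qquad\|Va_kV^*-a_l\|\leq\eta\quad(a\in F).$$
For $\theta\in[0,\pi/2]$ consider the isometry
$$W_\theta:\ell^2(T_k)\to\ell^2(X)\oplus\ell^2(X),\qquad\xi\mapsto(\cos\theta\,\xi,\ \sin\theta\,V\xi).$$
We tensor it with the identity of $\C^n$ and set
$$b_\theta=(e\oplus e)+W_\theta g_kW_\theta^*\in M_{2n}(\K^+).$$
On the range of $W_\theta$ this operator is unitarily equivalent to $f_k|_{T_k}$, and on the orthogonal complement it agrees with $e\oplus e$. So it is a projection or a unitary, according to the parity.

Let $a\in F$. Since $a$ has propagation at most $r$, we have $a\chi_{S_k}=a_k\chi_{S_k}$, and likewise for $l$. Therefore
$$\|(a\oplus a)W_\theta\chi_{S_k}-W_\theta a_k\chi_{S_k}\|\leq\eta,$$
and the same holds for $a^*$. Now $g_k=\chi_{S_k}g_k\chi_{S_k}$ has norm at most $2$, and $[g_k,a_k]=[f_k,a]$. It follows that
$$\|[b_\theta,a\oplus a]\|\leq\|W_\theta[g_k,a_k]W_\theta^*\|+4\eta\leq\eps/2+4\eta.$$
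Finally $b_0=f_k\oplus e$, while $b_{\pi/2}$ is within $\eta$ of $e\oplus f_l$. For $\eta$ small, remark \ref{rem-basic} gives $[f_k]=[f_l]$, a contradiction.
\end{proof}

\section{Failure of injectivity}\label{sec-kernel}

We now construct a class of infinite order which no finite test set detects. The space is a plane in which larger and larger discs are replaced by discs attached with degree $m$, a modification in the spirit of Pontryagin's surfaces.

\subsection{The graph}

For $m\geq2$, let $D_m\subset\C$ be the closed disc with centre $z_m=10m^2$ and radius $4m$. These discs are pairwise disjoint. Put
$$h_m(s)=m\cdot\min\{s,\,m,\,4m-s\},\qquad 0\leq s\leq4m.$$
Thus $h_m$ vanishes at both end points and equals $m^2$ on $[m,3m]$. Define $Z\subset\C^2$ by its fibres under the first projection $\pi:\C^2\to\C$:
\begin{itemize}
\item if $z$ lies in none of the discs, the fibre is $\{0\}$;
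\item if $z=z_m+se^{i\theta}\in D_m$, the fibre is $\{h_m(s)e^{i(\theta+2\pi j)/m}:j\in\Z\}$.
\end{itemize}
The set $Z$ is closed and connected, and $\pi$ is proper on it.

Let $Q$ be the union of the closed unit cubes of the grid of $\R^4=\C^2$ that meet $Z$, and let $X$ be the graph of their vertices and edges. This is a connected subgraph of $\Z^4$. Every point of $Q$ is within Euclidean distance $2$ of $Z$, so $\pi$ is proper on $Q$. Set
$$x=\beta_{\pi|X}\in QK^0(X).$$

\begin{lemma}\label{lem-nonzero}
The element $x$ has infinite order.
\end{lemma}
\begin{proof}
By lemma \ref{lem-cubes}, it suffices to show that $\pi^*[\beta]$ has infinite order in $K_0(C_0(Z))$. Let $\mathcal U$ be the universal UHF algebra, and choose a unital copy of each $M_m(\C)$ in it. For $|\zeta|=1$, let $C_m(\zeta)\in M_m(\C)$ be the cyclic permutation matrix with one of its non-zero entries replaced by $\zeta$. It is a unitary whose eigenvalues are the $m$-th roots of $\zeta$. Define $w:\C\to\mathcal U$ by
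$$w(z_m+se^{i\theta})=h_m(s)C_m(e^{i\theta})$$
on $D_m$, and by $w=0$ outside the discs. This function is continuous, and $w(z)$ is normal with spectrum the fibre of $Z$ over $z$. Functional calculus therefore defines a homomorphism
$$\Theta:C_0(Z)\to C_0(\C,\mathcal U),\qquad\Theta(g)(z)=g(z,w(z)).$$
The composition $\Theta\circ\pi^*$ is $g\mapsto g\otimes1$, which induces the inclusion $\Z\to\Q$ on $K_0$.
\end{proof}

\subsection{Division by $m$}

\begin{lemma}\label{lem-divide}
Let $F\subset E_r$ be finite and let $\eps>0$. For all large $m$ there is an even diagonal cycle $g_m$, with the same size and value at infinity as $\beta$, such that
\begin{itemize}
\item $|g_m|_F\leq\eps/2$, and the cardinality of the support of $g_m$ is bounded independently of $m$;
\item the image of $x$ in $K^0_\eps(F)$ is $m[g_m]$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $t\geq1$ such that $L=\Lip(\beta)/t$ satisfies $c_rL\leq\eps/2$. All the functions below are $L$-Lipschitz on $X$, so they are $(F,\eps)$-cycles. For $\zeta\in\C$ put
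$$f^\zeta(z,w)=\beta((z-\zeta)/t),\qquad(z,w)\in X.$$
These cycles depend continuously on $\zeta$, and so each of them represents the image of $x$.

Let $m\geq10(t+3)$. For $\alpha\in\R$ set $\zeta(\alpha)=z_m+2me^{i\alpha}$, $\omega(\alpha)=m^2e^{i\alpha/m}$ and
$$B(\alpha)=\{(z,w)\in X:|z-\zeta(\alpha)|\leq t+1,\ |w-\omega(\alpha)|\leq t+5\}.$$
The cardinality of $B(\alpha)$ is bounded in terms of $t$ alone. We claim that
\begin{equation}\label{eq-sheets}
\{(z,w)\in X:|z-\zeta(\alpha)|\leq t+1\}=\bigsqcup_{j=0}^{m-1}B(\alpha+2\pi j),
\end{equation}
and that no edge joins two different sets on the right. Indeed, a point $(z,w)$ of the left-hand side is within $2$ of some $(z',w')\in Z$. Since $|z'-\zeta(\alpha)|\leq t+3$, we can write $z'=z_m+se^{i\theta}$ with $m\leq s\leq3m$ and $|\theta-\alpha|\leq(t+3)/m$. Then $w'=\omega(\theta+2\pi j)$ for some $j$, and
$$|w-\omega(\alpha+2\pi j)|\leq2+m|\theta-\alpha|\leq t+5.$$
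The $m$ points $\omega(\alpha+2\pi j)$ are at mutual distance at least $2m^2\sin(\pi/m)\geq4m$, which proves the claim.

Let $g^\alpha$ be equal to $f^{\zeta(\alpha)}$ on $B(\alpha)$ and to $e$ elsewhere. An edge which leaves $B(\alpha)$ also leaves the set \eqref{eq-sheets}. Both its ends then satisfy $|z-\zeta(\alpha)|>t$, so $g^\alpha=e$ at both. Hence $g^\alpha$ is $L$-Lipschitz.

The map $\alpha\mapsto g^\alpha$ is norm continuous. To see this, fix $(z,w)\in X$. On the open set of those $\alpha$ with $|z-\zeta(\alpha)|>t$, we have $g^\alpha(z,w)=e$. On the open set where $|z-\zeta(\alpha)|<t+1$, the number $|w-\omega(\alpha)|$ is either at most $t+5$ or at least $4m-t-5$, so membership in $B(\alpha)$ is locally constant. Thus $g^\alpha(z,w)$ is continuous in $\alpha$. This is enough, because the supports stay in a finite set while $\alpha$ stays bounded. In particular,
\begin{equation}\label{eq-monodromy}
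[g^{2\pi j}]=[g^0]\quad\text{for all }j.
\end{equation}

Finally, let $g$ and $g'$ be $L$-Lipschitz diagonal cycles with value $e$ at infinity, whose supports are disjoint and not joined by an edge. Conjugate $(g+g'-e)\oplus e$, on the support of $g'$ only, by the rotations which exchange the two blocks. These rotations commute with $e\oplus e$, so we get a path of $L$-Lipschitz cycles ending at $g\oplus g'$. Hence $[g+g'-e]=[g]+[g']$. Applying this repeatedly to the decomposition \eqref{eq-sheets} and using \eqref{eq-monodromy}, we obtain
$$[f^{\zeta(0)}]=\sum_{j=0}^{m-1}[g^{2\pi j}]=m[g^0].$$
We take $g_m=g^0$.
\end{proof}

\begin{theorem}\label{thm-kernel}
For the connected subgraph $X$ of $\Z^4$ defined above, the kernel of $\Xi:QK^0(X)\to FK^0(X)$ contains an element of infinite order.
\end{theorem}
\begin{proof}
In view of lemma \ref{lem-nonzero}, it suffices to show that the image $\bar x$ of $x$ in $K^0_\eps(F)$ vanishes whenever $F$ is a finite subset of some $E_r$. By proposition \ref{prop-finite}, the classes $[g_m]$ of lemma \ref{lem-divide} take finitely many values. So there is an element $y$ such that $\bar x=k!\,y$ for infinitely many $k$. Comparing two such values of $k$ shows that $y$ has finite order. Taking $k$ larger than this order gives $\bar x=0$.
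\end{proof}

\section{Controlled $KK$-theory and the index}\label{sec-index}

This section provides an upper bound for $FK^*(A)$ in terms of Kasparov theory, and an invariant which detects Bott classes. The graph $X$ is again arbitrary, and all test sets are finite.

\subsection{The groups of Willett and Yu}

Let $C^*_u(X)$ act on the first factor of $\HH=\ell^2(X)\otimes\ell^2(\N)$. An operator between finite sums of copies of $\HH$ is called \emph{neutral} if it has the form $1_{\ell^2(X)}\otimes T$. Put
$$B_0=\C,\qquad B_1=C_0(0,1),\qquad J_i=B_i\otimes\K(\HH),\qquad p_\circ=1\oplus0.$$
Let $\PP^i_\eps(F)$ be the set of projections $p\in p_\circ+M_2(J_i)$ with $|p|_F<\eps$. Its set of path components is an abelian group $KK_\eps(F,B_i)$. The addition is block sum followed by a neutral identification $\HH\oplus\HH\cong\HH$ \cite{wy1}. We use the following case of the main result of \cite{wy1}, in which $KL$ denotes the quotient of $KK$ by the closure of zero.

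\begin{theorem}[Willett--Yu]\label{thm-wy}
Let $A$ be a separable nuclear unital $C^*$-algebra, acting on $\HH$ by the infinite amplification of a faithful unital representation. Then
$$\varprojlim KK_\eps(F,B_i)\cong KL(A,B_i),$$
where $F$ runs through the finite subsets of the unit ball of $A$ and $\eps$ through the positive numbers.
\end{theorem}

The next lemma rests on the telescoping argument by which Oyono-Oyono and Yu replace a homotopy of arbitrary length with a controlled conjugation \cite{oy}. See \cite{wy2} for its use with commutator bounds. For a projection $q$, put
$$s(q)=\begin{pmatrix}q&1-q\\1-q&q\end{pmatrix}.$$
This self-adjoint unitary conjugates $1\oplus0$ to $q\oplus(1-q)$, and $|s(q)|_F\leq2|q|_F$.

\begin{lemma}\label{lem-conjugate}
There is a universal constant $C$ with the following property. If $p$ lies in the path component of $p_\circ$ in $\PP^i_\eps(F)$, then there is a unitary $w\in1+M_4(J_i)$ with $|w|_F\leq C\eps$ and $w(p_\circ\oplus p_\circ)w^*=p\oplus p_\circ$.
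\end{lemma}
\begin{proof}
Choose $p_\circ=p_0,p_1,\ldots,p_k=p$ in $\PP^i_\eps(F)$ with $\|p_j-p_{j-1}\|\leq1/2$. The unitary
$$v_j=\big(p_jp_{j-1}+(1-p_j)(1-p_{j-1})\big)\big(1-(p_j-p_{j-1})^2\big)^{-1/2}$$
conjugates $p_{j-1}$ to $p_j$. The Leibniz inequality and the binomial series give $|v_j|_F=O(\eps)$. With all sums taken over $1\leq j\leq k$, we have unitary equivalences
\begin{align*}
p_\circ\oplus\bigoplus(0\oplus1)&\sim p_0\oplus\bigoplus\big((1-p_j)\oplus p_j\big)=\bigoplus\big(p_{j-1}\oplus(1-p_j)\big)\oplus p\\
&\sim\bigoplus\big(p_j\oplus(1-p_j)\big)\oplus p\sim\bigoplus(1\oplus0)\oplus p\sim p\oplus\bigoplus(0\oplus1).
\end{align*}
The first three are implemented by block diagonal matrices with blocks $s(p_j)$, $v_j$ or $1$, and the last one by a permutation matrix. The product $w$ of these four unitaries satisfies $|w|_F\leq C\eps$, with $C$ independent of $k$. Its scalar part commutes with the first projection in the chain, so we may replace $w$ by $w\sigma(w)^*$. It remains to identify $\bigoplus(0\oplus1)$ with $p_\circ$ by a neutral unitary.
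\end{proof}

\begin{proposition}\label{prop-embed}
There are homomorphisms $\iota:K^i_\eps(F)\to KK_{8\eps}(F,B_i)$, compatible with the inverse systems, which induce an injection
$$FK^i(A)\longrightarrow\varprojlim KK_\eps(F,B_i)$$
for every $C^*$-subalgebra $A$ of $C^*_u(X)$.
\end{proposition}
\begin{proof}
It suffices to define $\iota$ and to show that its kernel vanishes in $K^i_{C'\eps}(F)$ for a universal $C'$. The projections of $\HH$ onto $\ell^2(X)\otimes\C^n$ are neutral and converge strongly to $1$. Hence a path in $\PP^0_\eps(F)$, or a path of unitaries in $1+\K(\HH)$, can be uniformly approximated by a path of the same kind which involves only finitely many coordinates of $\ell^2(\N)$. End points which already have this property can be kept fixed. We refer to this as cutting down.

Let $(p,q)$ be an even cycle of size $n$, and put $p'=s(q)(p\oplus(1-q))s(q)$. Then $|p'|_F<5\eps$ and $\sigma(p')$ has rank $n$. Conjugate $p'$ by a scalar unitary so that its scalar part becomes $1_n\oplus0_n$, and extend it by $p_\circ$ on the remaining coordinates. Call the result $\iota(p,q)$. The scalar unitary is unique up to the connected group $U(n)\times U(n)$, and it can be chosen continuously along a path. The construction respects block sums up to neutral unitaries, and it sends $(q,q)$ to the class of $p_\circ$. It therefore defines a homomorphism.

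The unitary $s(q)$ is joined to $1$ through unitaries $q\otimes1+(1-q)\otimes\tau$ with $\tau\in U(2)$. Conjugating the pair $(p\oplus(1-q),q\oplus(1-q))$ along this path shows that $[p,q]=[p',1_n\oplus0_n]$ in $K^0_{5\eps}(F)$. If $\iota(p,q)$ is homotopic to $p_\circ$, then cutting down the homotopy gives $[p,q]=0$ in $K^0_{8\eps}(F)$.

Let $u$ be an odd cycle. Replace it by $u\sigma(u)^*$, which has the same class, and view it in $1+\K(\HH)$. With $R_s$ the rotation by the angle $\pi s/2$, set
$$v_s=(u\oplus1)R_s(1\oplus u^*)R_s^*,\qquad\iota(u)(s)=v_sp_\circ v_s^*\qquad(0\leq s\leq1).$$
Then $v_0=u\oplus u^*$, $v_1=1$ and $|\iota(u)|_F\leq4|u|_F$. We again get a homomorphism. If $\iota(u)$ is homotopic to $p_\circ$, take $w$ as in lemma \ref{lem-conjugate}. The unitaries $w(s)^*(v_s\oplus1)$ commute with $p_\circ\oplus p_\circ$. Their restrictions to the range of this projection form a path from $u\oplus1$ to $1$, along which $|\cdot|_F\leq(8C+2)\eps$. Cutting down gives $[u]=0$ in $K^1_{(8C+3)\eps}(F)$.
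\end{proof}

\subsection{The index homomorphism}

Let $\psi:C(\T^d)\to C^*_u(X)$ be a homomorphism, not necessarily unital. Let $F_\psi$ consist of the images of the $d$ coordinate functions, and let $i\in\{0,1\}$ be the parity of $d$. Write $J_\infty=\prod_\N J_i/\bigoplus_\N J_i$, and let $N$ be the subalgebra of those elements of $J_\infty$ which commute with the range of $\psi$.

Given $x\in FK^d(X)$, choose cycles $b_j$ representing it in $K^d_{1/j}(F_\psi)$. The sequence $p=(\iota(b_j))_j$ is a projection in $p_\circ+M_2(N)$. Put
$$\hat x=[p]-[p_\circ]\in K_0(N).$$
The class attached to a sequence of projections is additive under block sum, since neutral isometries are multipliers of $N$. By lemma \ref{lem-conjugate}, it vanishes when the $j$-th term is trivial in $KK_{8/j}(F_\psi,B_i)$ for every $j$. Since each $KK_{8/j}(F_\psi,B_i)$ is a group, $\hat x$ is independent of the choices and additive in $x$.

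Let $y\in K_d(C(\T^d))$ be the image of the Bott generator of an open ball in $\T^d$, and let $\mu:C(\T^d)\otimes N\to J_\infty$ be the homomorphism $a\otimes b\mapsto\psi(a)b$. We define
$$\ind_\psi:FK^d(X)\longrightarrow\prod\nolimits_\N\Z\Big/\bigoplus\nolimits_\N\Z$$
by sending $x$ to the image of $\mu_*(y\times\hat x)\in K_i(J_\infty)$ under the coordinate maps to $K_i(J_i)\cong\Z$. The same definition applies to $FK^d(A)$ whenever $A$ contains the range of $\psi$. We write $\mathbf1$ for the class of the sequence $(1,1,\ldots)$.

\begin{lemma}\label{lem-index}
Assume that each $b_j$ is a diagonal cycle supported in a set $\Lambda_j\subset X$, where $\ell^2(\Lambda_j)$ is invariant under the range of $\psi$.
\begin{enumerate}
\item If $\psi(1)$ vanishes on every $\ell^2(\Lambda_j)$, then $\ind_\psi(x)=0$.
\item Suppose that there are bijections $\Lambda_j\cong\Z^d$ which turn the elements of $F_\psi$ into the $d$ unit translations and $b_j$ into $\xi\mapsto\beta((\xi-o)/t_j)$, where $o\in\R^d$ is fixed and $t_j\to\infty$. Then $\ind_\psi(x)=\pm\mathbf1$.
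\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, $\hat x$ comes from the ideal $I$ of elements of $N$ annihilated by $\psi(1)$, and $\mu$ vanishes on $C(\T^d)\otimes I$.

In the second case, the multiplication operators $g((\cdot-o)/t_j)$ on $\ell^2(\Lambda_j)$ define a homomorphism $C_0(\R^d)\otimes B_i\otimes\K(\ell^2(\N))\to N$. It maps the generator of $K_0$ that corresponds to $[\beta]$ to $\hat x$. Identify $\ell^2(\Z^d)$ with $L^2(\T^d)$. The composition of this homomorphism with $\mu$ is then obtained by evaluating at the times $t_j$ the asymptotic morphism
$$C_0(T^*\T^d)\dashrightarrow\K(L^2(\T^d)),\qquad a\otimes g\mapsto a\,g(-i\nabla/t),$$
tensored with the identity of $B_i\otimes\K(\ell^2(\N))$. This asymptotic morphism induces the analytic index $K_0(C_0(T^*\T^d))\to\Z$ \cite{h}. The class $y\times[\beta]$ is, up to sign, the Bott generator of the cotangent bundle of a ball, and its index is $\pm1$.
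\end{proof}

\section{Right-angled Artin groups}\label{sec-raag}

Let $\Ga$ be a non-trivial right-angled Artin group. It has a finite set of standard generators, and its defining relations say that certain pairs of them commute. We take for $X$ the corresponding Cayley graph and determine when $\Xi$ is an isomorphism.

\subsection{The non-abelian case}

We use the following standard facts \cite{bh,ch}. The Cayley graph is the $1$-skeleton of a proper CAT(0) cube complex $E$, the universal cover of the Salvetti complex. Choose a maximal set $s_1,\ldots,s_d$ of pairwise commuting standard generators, and let $\Lambda\cong\Z^d$ be the subgroup they generate. Each coset $g\Lambda$ is the vertex set of a convex subcomplex isometric to $\R^d$, and distinct cosets give disjoint flats. Let $o$ be the centre of a $d$-cube in the flat of $\Lambda$. By maximality this cube is not a face of a larger one, so the ball of radius $1/2$ about $o$ in $E$ is a Euclidean ball.

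\begin{lemma}\label{lem-log}
There is a proper $1$-Lipschitz map $\phi:\Ga\to\R^d$ such that
\begin{itemize}
\item $\phi(\xi)=\xi-o$ for $\xi\in\Lambda\cong\Z^d$;
\item for every coset $g\Lambda\neq\Lambda$, there is a unit vector $\nu$ with $\langle\phi,\nu\rangle\geq0$ on $g\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
For $v\in E$ and $t\geq1$, let $v_t$ be the point of the geodesic $[o,v]$ at distance $d(o,v)/t$ from $o$. For large $t$ it lies in the Euclidean ball about $o$, and $\phi(v)=t(v_t-o)$ does not depend on $t$. The CAT(0) inequality $d(v_t,v'_t)\leq d(v,v')/t$ shows that $\phi$ is $1$-Lipschitz on $E$, and hence also for the word metric on $\Ga$. It is proper because $|\phi(v)|=d(o,v)$. The first point follows from the convexity of the flat of $\Lambda$.

Let $o'$ be the point of the flat of $g\Lambda$ closest to $o$. For any other point $v$ of this flat, the triangle $oo'v$ has an angle at least $\pi/2$ at $o'$, and hence an angle at most $\pi/2$ at $o$. The latter is the angle between $\phi(o')$ and $\phi(v)$. We take $\nu=\phi(o')/|\phi(o')|$.
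\end{proof}

\begin{theorem}\label{thm-cokernel}
If $\Ga$ is not abelian, then $FK^d(\Ga)$ has cardinality at least $2^{\mathfrak c}$. In particular $\Xi$ is not surjective, and $QK^d(\Ga)$ and $FK^d(\Ga)$ are not isomorphic.
\end{theorem}
\begin{proof}
Let $s$ be a standard generator outside $\Lambda$. The cosets $s^k\Lambda$, $k\in\N$, are distinct. Put $\phi_k(g)=\phi(s^{-k}g)$ and $x_k=\Xi(\beta_{\phi_k})$.

For fixed $t$, the cycles $\beta(\phi_k/t)$ are left translates of one another. They have the same Lipschitz constant, and their supports have the same cardinality. By proposition \ref{prop-finite}, the elements $x_k$ have only finitely many images in each $K^d_\eps(F)$ with $F$ finite. Given an ultrafilter $\omega$ on $\N$, take in each of these groups the value that occurs for $\omega$-almost all $k$. These values are compatible, so they define an element $x_\omega\in FK^d(\Ga)$. There are $2^{\mathfrak c}$ ultrafilters on $\N$. By remark \ref{rem-basic}, it is thus enough to show that $x_\omega$ determines $\omega$.

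Let $U_1,\ldots,U_d$ be the right translations by $s_1,\ldots,s_d$. These commuting unitaries lie in $E_1$ and preserve each $\ell^2(g\Lambda)$. For $S\subset\N$ put $Y=\bigcup_{k\in S}s^k\Lambda$, and let $\psi:C(\T^d)\to C^*_u(\Ga)$ send the coordinate functions to $\chi_YU_1,\ldots,\chi_YU_d$. A function $f$ which is $L$-Lipschitz on each coset of $\Lambda$ separately satisfies $|f|_{F_\psi}\leq L$.

For each $j$, choose $k_j$ such that $x_\omega$ and $x_{k_j}$ have the same image in $K^d_{1/j}(F_\psi)$. We can take all the $k_j$ in $S$ if $S\in\omega$, and all of them outside $S$ otherwise. For $t_j=2j(1+\Lip(\beta))$, this image is represented by $\beta(\phi_{k_j}/t_j)$.

The support of this cycle meets finitely many cosets. On each of them other than $s^{k_j}\Lambda$, take the vector $\nu$ provided by lemma \ref{lem-log} and deform the cycle through
$$\beta(\phi_{k_j}/t_j+\tau\nu),\qquad0\leq\tau\leq1.$$
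The Lipschitz bound on the coset is preserved, the support stays in a finite set, and at $\tau=1$ the function equals $e$ on the whole coset. So $x_\omega$ is represented in $K^d_{1/j}(F_\psi)$ by the diagonal cycle which equals $\beta((\xi-o)/t_j)$ at $s^{k_j}\xi$, for $\xi\in\Lambda$, and equals $e$ elsewhere. Lemma \ref{lem-index} now gives
$$\ind_\psi(x_\omega)=\begin{cases}\pm\mathbf1&\text{if }S\in\omega,\\0&\text{if }S\notin\omega.\end{cases}$$
Since $S$ is arbitrary, $x_\omega$ determines $\omega$.
\end{proof}

\subsection{The abelian case}

Recall that $C^*_u(\Z^d)=\ell^\infty(\Z^d)\rtimes\Z^d$. It is the directed union of the algebras $D\rtimes\Z^d$, where $D$ runs through the separable unital invariant $C^*$-subalgebras of $\ell^\infty(\Z^d)$. These crossed products are nuclear and satisfy the universal coefficient theorem \cite{rs}. Call such a crossed product $A$ \emph{saturated} if $K_{d+1}(A)$ is a rational vector space and $K_d(A)$ is the direct sum of $\Z$ and a rational vector space.

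\begin{lemma}\label{lem-saturated}
Every countable subset of $C^*_u(\Z^d)$ is contained in a saturated subalgebra.
\end{lemma}
\begin{proof}
We first check that the $K$-theory of $C^*_u(\Z^d)$ has the stated form (compare \cite{kkt} for $d\leq2$). Let $\mathbb K=\K(\ell^2(\N))$. A rank one projection gives an equivariant inclusion $\ell^\infty(\Z^d)\to\ell^\infty(\Z^d,\mathbb K)$. Both algebras have trivial $K_1$, and on $K_0$ we get the inclusion of the bounded functions $\Z^d\to\Z$ into all such functions. Its cokernel is torsion free, and it is divisible by division with remainder. So the $K$-groups of the mapping cone are rational vector spaces. By $d$ applications of the Pimsner--Voiculescu sequence \cite{pv}, the same holds for the crossed product of the cone by $\Z^d$.

The algebra $\ell^\infty(\Z^d,\mathbb K)\rtimes\Z^d$ is the Roe algebra of $\R^d$. Its $K$-theory vanishes in degree $d+1$. In degree $d$ it is infinite cyclic, generated by the coarse index of the Dirac operator \cite{r}. This generator is the image of the equivariant index in the $K$-theory of the group algebra $\C\rtimes\Z^d$, so it lifts to $K_d(C^*_u(\Z^d))$. The mapping cone sequence therefore gives
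$$K_d(C^*_u(\Z^d))=\Z\oplus V,\qquad K_{d+1}(C^*_u(\Z^d))=V',$$
where $V$ and $V'$ are rational vector spaces and the summand $\Z$ comes from $\C\rtimes\Z^d$.

Choose $A_1=D_1\rtimes\Z^d$ containing the given countable set. The $K$-groups of a separable algebra are countable, and $K$-theory commutes with directed unions. We can thus choose inductively $A_{n+1}=D_{n+1}\rtimes\Z^d$ containing $A_n$ such that
\begin{itemize}
\item the kernel of $K_*(A_n)\to K_*(C^*_u(\Z^d))$ dies in $K_*(A_{n+1})$;
\item if an element of $V$ or $V'$ comes from $K_*(A_n)$, then all its rational multiples come from $K_*(A_{n+1})$.
\end{itemize}
The closure of $\bigcup_nA_n$ is saturated.
\end{proof}

\begin{theorem}\label{thm-abelian}
For every $d\geq1$, the map $\Xi:QK^*(\Z^d)\to FK^*(\Z^d)$ is an isomorphism. Both groups are infinite cyclic in degree $d$ and vanish in degree $d+1$.
\end{theorem}
\begin{proof}
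Let $\phi$ be the inclusion of $\Z^d$ in $\R^d$. By lemma \ref{lem-cubes}, $QK^d(\Z^d)$ is infinite cyclic with generator $\beta_\phi$, and $QK^{d+1}(\Z^d)=0$.

Let $A$ be saturated. Under the universal coefficient theorem, the closure of zero in $KK(A,B_i)$ is the group of pure extensions \cite{d,s}. Since $K_*(A)$ is torsion free, all the extensions in question are pure. Hence
$$KL(A,B_i)\cong\operatorname{Hom}(K_i(A),\Z).$$
By theorem \ref{thm-wy} and proposition \ref{prop-embed}, the group $FK^{d+1}(A)$ vanishes and $FK^d(A)$ embeds in $\Z$.

Let $\psi$ be the inclusion of $C(\T^d)=\C\rtimes\Z^d$ in $A$. By lemma \ref{lem-index}, the homomorphism $\ind_\psi$ takes the image of $\beta_\phi$ in $FK^d(A)$ to $\pm\mathbf1$. This element is non-zero and is not divisible by any integer greater than $1$. So $FK^d(A)$ is infinite cyclic, generated by the image of $\beta_\phi$.

By lemma \ref{lem-saturated}, the saturated subalgebras form a directed family and every finite test set lies in one of them. Therefore $FK^*(\Z^d)=\varprojlim_AFK^*(A)$, and the theorem follows.
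\end{proof}

\begin{corollary}
For a non-trivial right-angled Artin group $\Ga$, the map $\Xi$ is an isomorphism if and only if $\Ga$ is abelian.
\end{corollary}

\section{Further comments}\label{sec-comments}

We have not characterized all the spaces for which $\Xi$ is an isomorphism, and two weaker forms of the conjecture are not decided by our examples. First, the graph of section \ref{sec-kernel} is not a Cayley graph, and we do not know whether $\Xi$ is injective for every finitely generated group. Second, the classes $x_\omega$ of theorem \ref{thm-cokernel} lie in the closure of the range of $\Xi$ for the inverse limit topology, and we do not know whether this range is always dense.

\end{document}
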